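\documentclass[11pt, a4paper]{amsart}

\title{Flows on Graphs and the Betti Numbers of Fano Smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{hypothesis}{Hypothesis (H)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Let $P$ be a three-dimensional reflexive polytope. Corti--Hacking--Petracci smooth the associated toric Fano threefold, starting from a Minkowski decomposition and a mixed subdivision of each facet of $P$. The main theorem of Coates--Corti--da~Silva says that, granted a description of certain exceptional curves, the Betti numbers of the smoothing do not depend on the subdivisions. We give a short proof of this, under the same hypothesis, by counting flows on a graph. Their theorem makes two further assertions, about intermediate varieties in the construction. We show by example that these are false as stated, and determine exactly when they hold.
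\end{abstract}

\maketitle

\section{Introduction}

Minkowski polynomials~\cite{ACGK} are Laurent polynomials that serve as mirrors to three-dimensional Fano manifolds~\cite{CCGK}. Each is built from a reflexive polytope $P$ and a Minkowski decomposition of every facet of $P$. Corti--Hacking--Petracci~\cite{CHP} use these decompositions, together with a mixed subdivision of every facet, to smooth the toric variety $X_P$ given by the spanning fan of $P$. The subdivisions define a toric partial resolution $Y$ of $X_P$. One smooths $Y$ to a weak Fano manifold $Y_t$, contracts finitely many curves to get a nodal Fano threefold $X_t$, and smooths again to reach a Fano manifold $X$.

Since the mirror does not involve the subdivisions, the topology of $X$ should not depend on them. The main theorem of Coates--Corti--da~Silva~\cite[Theorem~4]{CCS} assumes a conjecture of Corti--Hacking--Petracci about the contracted curves, recalled below as Hypothesis~(H). It asserts that changing the subdivisions preserves (a) $b_2(Y)$, (b) the Betti numbers of $Y_t$, and (c) the Betti numbers of $X$. Part (c) is the statement predicted by Mirror Symmetry, and (a) and (b) are steps towards it. We give a short proof of (c) in full generality. Parts (a) and (b) cannot be proved as stated: we exhibit a counterexample, and replace them by a necessary and sufficient condition.

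The argument in~\cite{CCS} joins two subdivisions by a chain of local moves of two types, and follows the cohomology of $Y$ along the chain. The step that fails is the invariance of $b_2(Y)$ under moves of Type~II~\cite[\S5.2]{CCS}, and the proof of (c) given there relies on this step. Our argument uses no moves, and needs neither $b_3$ nor $b_4$ of a singular toric variety. A piecewise-affine function on $\partial P$ is, up to a constant, a flow on a graph whose vertices are the Minkowski summands. The subdivisions enter only through one matrix for each edge of $P$, and the row and column sums of that matrix are known in advance. At each edge, either the contracted curves force the flow to be uniform, so that the matrix is irrelevant, or the matrix is determined by its row and column sums. This proves (c).

We take from~\cite{CCS} the plan of comparing $Y$, $Y_t$, and $X$, and the use of piecewise-linear functions. The description of the subdivisions by tropical curves is from~\cite{CHP}, and our graph is a contraction of the incidence graph of their partially normalised toric $1$-skeleton. Treating parallelograms as crossings to be pulled apart is familiar from tropical geometry~\cite{Mikhalkin}. Prince~\cite{Prince} computes the Euler number and $b_2$ of torus fibration models of Fano threefolds in a similar spirit, using a system of vector spaces attached to the $1$-skeleton of a polytope. A footnote in~\cite[\S1.1]{CHP} remarks, without giving the argument, that (c) is not very difficult.

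The topological background is in \S\ref{sec:background}. In \S\ref{sec:smoothing} we recall the construction and express the Betti numbers in terms of flows. The counterexample is in \S\ref{sec:examples}, and the main theorem is stated and proved in \S\ref{sec:main}.

\section{Cohomology and Collapsing Maps}
\label{sec:background}

All homology and cohomology groups have real coefficients.

\subsection{Piecewise-affine functions}

Let $P$ be a three-dimensional reflexive polytope, and subdivide its facets compatibly into lattice polygons. The cones over the cells define a complete toric threefold $Y$, with a toric divisor $D_v$ for each vertex $v$ of the subdivision. Write $V$ for the space of continuous functions $\partial P \to \RR$ that are affine on every cell. These are the restrictions of the piecewise-linear functions on the fan.

We use three standard facts~\cite[\S\S4.2, 12.1, 12.3]{CLS}. The variety $Y$ is simply connected. Its Euler characteristic is the number of two-dimensional cells. The map
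\begin{equation} \label{eq:toric}
V \longrightarrow H^2(Y), \qquad \phi \longmapsto \Big[\sum_v \phi(v) D_v\Big]
\end{equation}
is surjective, and its kernel is the three-dimensional space of linear functions.

\subsection{Collapsing spheres}

One lemma covers all three steps from $Y$ to $X$.

\begin{lemma} \label{lem:collapse}
Let $d \in \{2,3\}$, and let $K_1,\ldots,K_p$ be disjoint subcomplexes of a finite complex $A$, each with the cohomology of $S^d$. Let $q \colon A \to B$ collapse each $K_i$ to its own point. Then $\chi(A) = \chi(B) + (-1)^d p$, and $q^*$ gives isomorphisms
\[
H^1(B) \cong H^1(A), \qquad H^2(B) \cong \ker\Big(H^2(A) \to \bigoplus_i H^2(K_i)\Big).
\]
In particular $H^2(B) \cong H^2(A)$ when $d=3$.
\end{lemma}

\begin{proof}
We have $q_*\RR = \RR$. The only non-zero higher direct image is $R^dq_*\RR$, which is supported at the points $q(K_i)$ with stalks $H^d(K_i)$. Now apply the Leray spectral sequence.
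\end{proof}

A \emph{quasi-ordinary double point} (qODP) is a singularity $\{x_1x_2 = x_3x_4\}/\mu_a$, where $\mu_a$ acts with weights $(1,-1,b,-b)$ and $\gcd(a,b)=1$. These are the toric singularities given by cones over lattice parallelograms at height one with primitive sides~\cite[\S1.3]{CHP}, and the case $a=1$ is a node. The Milnor fiber of the smoothing $\{x_1x_2 - x_3x_4 = t\}/\mu_a$ has the cohomology of $S^3$: this is classical for $a=1$, and $\mu_a$ acts trivially on cohomology because its action extends to a circle action. A compact variety with isolated singularities is obtained topologically from a smoothing by collapsing the Milnor fibers. So Lemma~\ref{lem:collapse}, with $d=3$, applies to every smoothing of this local form.

\section{Smoothings and Flows}
\label{sec:smoothing}

We recall the construction in a form suited to the proof.

\begin{definition}
For $n \geq -1$, an \emph{$A_n$-triangle} is a lattice polytope equivalent to the convex hull of $(0,0)$, $(0,1)$, and $(n+1,0)$; for $n=-1$ it is a unit segment. A Minkowski decomposition $F = \sum_j F_j$ of a lattice polygon is \emph{admissible} if each $F_j$ is an $A_{n_j}$-triangle for some $n_j$.
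\end{definition}

A \emph{regular fine mixed subdivision} of $F$ is obtained by slicing a regular triangulation of the Cayley polytope of the $F_j$ that uses all its lattice points\footnote{This includes the unimodular triangulations of~\cite[Definition~3]{CCS}, and also allows the parallelograms of larger area that occur in~\cite{CHP}.}. The Cayley trick~\cite{HRS,Joswig} describes it as follows. Let $h_j$ be the heights that define the triangulation, restricted to the lattice points of $F_j$. For a linear form $u$ on the plane, let $\sigma_j(u)$ be the convex hull of the lattice points of $F_j$ at which $u + h_j$ is least. The $\sigma_j(u)$ are the cells of the unique unimodular triangulation of $F_j$. The cells of the subdivision of $F$ are the sums $\sum_j \sigma_j(u)$, and
\begin{equation} \label{eq:fine}
\dim \sum_j \sigma_j(u) = \sum_j \dim \sigma_j(u).
\end{equation}
Thus every two-dimensional cell is a unimodular triangle or a parallelogram with primitive sides.

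The tropical curve $T_j = \{u : \dim \sigma_j(u) \geq 1\}$ is the dual graph of the triangulation of $F_j$. It is a \emph{tree}, with $n_j+1$ trivalent vertices and $n_j+3$ unbounded legs; when $n_j=-1$ it is a line. The union of the $T_j$ is the dual graph of the subdivision of $F$. By \eqref{eq:fine}, the trees meet only in transverse crossings of two edges, and these crossings are dual to the parallelograms. Each unit segment of $\partial F$ is dual to a leg of exactly one tree $T_j$, and we say that the segment \emph{belongs to} $F_j$.

Now choose, for every facet of the reflexive polytope $P$:
\begin{itemize}
\item[(A)] an admissible Minkowski decomposition;
\item[(B)] a regular fine mixed subdivision for that decomposition.
\end{itemize}
For an edge $e$ of $P$, let $S_e$ be its set of unit segments and let $k_e \geq 1$ be the lattice length of the dual edge $e^\star$. Let $F = \sum F_i$ and $G = \sum G_j$ be the two facets that contain $e$. We say that $c \in S_e$ lies in \emph{row} $i$ and \emph{column} $j$ if it belongs to $F_i$ and to $G_j$, and we discard empty rows and columns. Let $M_e$ be the matrix whose $(i,j)$ entry is the number of segments in row $i$ and column $j$.

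The matrix $M_e$ may depend on (B), but \emph{its row sums $r_i$ and column sums $s_j$ depend only on} (A). Indeed $r_i$ is the lattice length of the face of $F_i$ that minimises the inner normal to $e$ in $F$, and similarly for $s_j$.

\begin{definition}
The choices \emph{(A)} and \emph{(B)} are \emph{decomposition data} if, for every edge $e$ with $k_e = 1$, all entries of $M_e$ are $0$ or $1$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.17]{CHP}}] \label{thm:CHP}
Let $Y \to X_P$ be the toric partial resolution defined by decomposition data. Then $Y$ is smoothable, with the local form at its qODPs described in \S\ref{sec:background}. A general such smoothing $Y_t$ is a weak Fano threefold. Its anticanonical morphism $\pi_t \colon Y_t \to X_t$ contracts finitely many disjoint smooth rational curves with normal bundle $\cO(-1)^{\oplus 2}$, and $X_t$ is a nodal Fano threefold that is a deformation of $X_P$.
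\end{theorem}

Nodal Fano threefolds are smoothable~\cite[Theorem~11]{Namikawa}, and we write $X$ for a smoothing of $X_t$. These two results serve only to construct the varieties that we study.

\subsection{The exceptional curves}

Over the open orbit of the toric curve in $X_P$ given by an edge $e$, the variety $Y$ is the product of $\CC^*$ with the minimal resolution of a surface singularity of type $A_{|S_e|-1}$. Each interior lattice point $v$ of $e$ gives a $(-2)$-curve in this resolution, and hence a class $C_v \in H_2(Y)$. Lemma~\ref{lem:collapse} identifies $H_2(Y)$ with $H_2(Y_t)$. For distinct $c, c' \in S_e$ put
\[
n_{c,c'} = k_e - [\text{$c$ and $c'$ share a row}] - [\text{$c$ and $c'$ share a column}],
\]
where a bracket is $1$ if its statement holds and $0$ otherwise. The following is the conjecture assumed in~\cite[Theorem~4]{CCS}\footnote{The definition of $n_{c,c'}$ in~\cite[\S3.1]{CCS} is printed with the length of $e$ in place of $k_e$, but the count of nodes that follows it requires $k_e$. Our proof of (c) works with either reading. It uses only that $k_e$ is a positive integer determined by $e$, and that $M_e$ has entries $0$ or $1$ when $k_e=1$.}.

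\begin{hypothesis}
The curves contracted by $\pi_t$ consist of, for each edge $e$ and each unordered pair of distinct segments $c, c' \in S_e$, exactly $n_{c,c'}$ curves of class $\sum_v C_v$. Here $v$ runs over the interior lattice points of the convex hull of $c$ and $c'$.
\end{hypothesis}

Under (H), the number of contracted curves is
\begin{equation} \label{eq:m}
m = \sum_e \bigg( k_e \binom{|S_e|}{2} - \sum_i \binom{r_i}{2} - \sum_j \binom{s_j}{2} \bigg).
\end{equation}
This count has since been proved in~\cite[Theorem~1.20]{CHP}, and is refined in Theorem~7.2 of that paper. We do not use those results, and keep (H) as a hypothesis just as~\cite{CCS} does.

\subsection{From Betti numbers to flows}

Orient each edge of $P$. For $\phi \in V$ and $c \in S_e$, let $x_c$ be the increment of $\phi$ along $c$. Set
\[
W = \{\phi \in V : x_c = x_{c'} \text{ whenever } n_{c,c'} > 0\}.
\]
Let $\tau$ be the number of triangles in the subdivision of $\partial P$. This is the sum of $n_j+1$ over all summands of all facets, so it depends only on (A).

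\begin{proposition} \label{prop:betti}
We have $b_1(Y_t) = b_1(X) = 0$, and
\[
b_2(Y) = b_2(Y_t) = \dim V - 3, \qquad \chi(Y_t) = \tau.
\]
If \emph{(H)} holds, then $b_2(X) = \dim W - 3$ and $\chi(X) = \tau - 2m$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:collapse} to the three collapsing maps
\[
Y \longleftarrow Y_t \longrightarrow X_t \longleftarrow X,
\]
with $d = 3$, $2$, and $3$ respectively. All four spaces have $H^1=0$, because $Y$ does. The first map gives $H^2(Y_t) \cong H^2(Y)$, and shows that $\chi(Y_t)$ is $\chi(Y)$ minus the number of parallelograms, that is, $\tau$. The other two give $\chi(X) = \chi(Y_t) - 2m$, and identify $H^2(X)$ with the space of classes in $H^2(Y_t)$ that vanish on the contracted curves.

Let $v_-$, $v$, $v_+$ be consecutive lattice points of an edge. The class of $\phi$ has degree $\phi(v_+) - 2\phi(v) + \phi(v_-)$ on the $(-2)$-curve $C_v$. Its degree on the class in (H) therefore telescopes to $\pm(x_{c'} - x_c)$. So $W$ is the preimage of $H^2(X)$ under \eqref{eq:toric}.
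\end{proof}

By Poincar\'e duality, the Betti numbers of either $Y_t$ or $X$ are
\begin{equation} \label{eq:all}
1,\quad 0,\quad b_2,\quad 2 + 2b_2 - \chi,\quad b_2,\quad 0,\quad 1.
\end{equation}

It remains to describe $V$. Orient $\partial P$, and let $\epsilon(F,e) = \pm 1$ according as the orientation of $e$ agrees or disagrees with that of $\partial F$.

\begin{proposition} \label{prop:flows}
The map $\phi \mapsto (x_c)$ identifies $V/\RR$, the quotient of $V$ by the constants, with the space of $x \in \bigoplus_e \RR^{S_e}$ such that
\begin{equation} \label{eq:balance}
\sum_{e \subset F} \epsilon(F,e) \sum_{\substack{c \in S_e \\ \text{$c$ belongs to $F_j$}}} x_c = 0
\end{equation}
for every facet $F$ and every summand $F_j$ of $F$.
\end{proposition}

\begin{proof}
Since $\partial P$ is a sphere, to give a function on the vertices of the subdivision, up to a constant, is to give increments along the edges of the subdivision that sum to zero around each two-dimensional cell. Such a function always extends affinely over a triangle. It extends affinely over a parallelogram exactly when opposite sides have equal increments.

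Regard the increment along an edge as a flow across it, from left to right, along the dual edge. The conditions now say that the flow is conserved at each trivalent vertex and passes straight through each crossing. So an element of $V/\RR$ is a conserved flow on each tree $T_j$ of each facet, such that the two legs dual to any segment $c \in S_e$ carry the same flow $x_c$ across it. A conserved flow on a tree is determined by its values on the legs, and the only constraint on those values is that the total outflow is zero. That constraint is \eqref{eq:balance}.
\end{proof}

Let $\Gamma$ be the graph with a vertex for each summand of each facet, and an edge for each segment $c \in \bigcup_e S_e$, joining the two summands to which $c$ belongs. Let $\gamma$ be the number of connected components of $\Gamma$. The two facets at an edge $e$ have opposite signs $\epsilon(F,e)$, so Proposition~\ref{prop:flows} says that $V/\RR \cong H_1(\Gamma)$. An $A_n$-triangle gives a vertex of valency $n+3$. Hence $\chi(\Gamma) = -\tau/2$ and $\dim H_1(\Gamma) = \gamma + \tau/2$. Proposition~\ref{prop:betti} and \eqref{eq:all} now give, without assuming (H),
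\begin{equation} \label{eq:gamma}
b_2(Y) = b_2(Y_t) = \gamma + \frac{\tau}{2} - 2, \qquad b_3(Y_t) = 2\gamma - 2.
\end{equation}

\section{Examples}
\label{sec:examples}

\subsection{The cube}

Take $P = [-1,1]^3$. Each facet is a sum of four unit segments, so $\tau = 0$. The graph $\Gamma$ consists of six circles, two around each coordinate axis. Thus $b_2(Y_t) = 4$ and $b_3(Y_t) = 10$. On each of the twelve edges $n_{c,c'} = 1$, so $m=12$, and a flow lies in $W/\RR$ when parallel circles carry equal amounts. Hence $\dim W = 4$, $b_2(X) = 1$, and $b_3(X) = 28$, in agreement with~\cite[\S4.1]{CCS}.

\subsection{A polytope for which $b_2(Y)$ depends on the subdivision}
\label{sec:counterexample}

Let
\[
P = \big\{ (x,y,z) \in \RR^3 : |x|,\ |y|,\ |z|,\ |x-z|,\ |y-z| \leq 1 \big\}.
\]
This is the convex hull of the three squares
\[
[0,1]^2 \times \{1\}, \qquad [-1,1]^2 \times \{0\}, \qquad [-1,0]^2 \times \{-1\},
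\]
and the inequalities show that it is reflexive. Call the boundary of the middle square the \emph{equator}. The facets of $P$ are the top and bottom unit squares and eight trapezoids, each with its long side on the equator.

For (A), write each unit square as a sum of two segments, and each trapezoid as the sum of an $A_0$-triangle and a horizontal unit segment. The Cayley polytope for a trapezoid is a pyramid of height one over a unit square. It has two triangulations, both regular and unimodular. They cut the trapezoid into a triangle and a parallelogram, with the parallelogram resting on one half or the other of the long side. Every row and column has size one, so all of these choices are decomposition data.

Call a half of an equatorial edge \emph{positive} or \emph{negative} according to the sign of the coordinate that varies along it. For the first decomposition data, rest all eight parallelograms on positive halves. For the second, move the four lower ones to the negative halves, as in Figure~\ref{fig:example}. This amounts to four moves of Type~II in the sense of~\cite{CCS}. We mark the objects attached to the second data with primes.

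\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,0) -- (1,0) -- (1,1) -- (0,1) -- cycle;
\fill[gray!25] (0,0) -- (1,0) -- (0,-1) -- (-1,-1) -- cycle;
\draw (-1,0) -- (0,1) -- (1,1) -- (1,0) -- (0,-1) -- (-1,-1) -- cycle;
\draw (0,1) -- (0,0) -- (-1,-1);
\draw[very thick] (-1,0) -- (1,0);
\node at (0,-1.5) {$Y$};
\begin{scope}[xshift=5cm]
\fill[gray!25] (0,0) -- (1,0) -- (1,1) -- (0,1) -- cycle;
\fill[gray!25] (0,0) -- (-1,0) -- (-1,-1) -- (0,-1) -- cycle;
\draw (-1,0) -- (0,1) -- (1,1) -- (1,0) -- (0,-1) -- (-1,-1) -- cycle;
\draw (0,1) -- (0,-1);
\draw[very thick] (-1,0) -- (1,0);
\node at (0,-1.5) {$Y'$};
\end{scope}
\end{tikzpicture}
\caption{The two trapezoids at each equatorial edge (drawn thick)}
\label{fig:example}
\end{figure}

The part of $\Gamma$ above the equator consists of a circle through the four triangle summands and two paths through the segment summands, and the same is true below. The first data join circle to circle and paths to paths, so $\gamma = 3$. The second join each circle to the two paths on the other side, so $\gamma' = 2$. As $\tau = 8$, equation \eqref{eq:gamma} gives
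\begin{align*}
b_2(Y) = b_2(Y_t) &= 5, & b_3(Y_t) &= 4, \\
b_2(Y') = b_2(Y'_t) &= 4, & b_3(Y'_t) &= 2.
\end{align*}
Parts (a) and (b) of~\cite[Theorem~4]{CCS} therefore fail for this polytope.

The ranks can also be checked directly from \eqref{eq:toric}. Take a function on the eight lattice points of the equator. It extends piecewise-affinely over the upper half of $\partial P$ exactly when parallel positive halves have equal increments. That is two conditions, and the extension is unique up to adding a constant on the top square. For the first data the lower half imposes the same two conditions, so $\dim V = 8 - 2 + 2 = 8$. For the second it imposes the corresponding conditions on the negative halves. The four conditions have rank three, because the increments around the equator sum to zero, so $\dim V' = 8 - 3 + 2 = 7$.

Requiring projectivity would not rescue (a) or (b). The function $|x|+|y|$ on the equator satisfies all four conditions. For either set of data, any extension of it is strictly convex across the one interior wall of each trapezoid, and so is relatively ample over $X_P$. Thus $Y$ and $Y'$ are both projective, and their singularities are nodes.

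The difference disappears when we pass to $X$. Each equatorial edge has $k_e = n_{c,c'} = 1$, so $m=4$, and $W$ and $W'$ consist of the functions that are affine along these edges. Both spaces have dimension $5$. Under (H), both smoothings have $b_2 = 2$ and $b_3 = 6$.

\section{The Betti Numbers of the Smoothing Do Not Depend on the Subdivisions}
\label{sec:main}

\begin{theorem} \label{thm:main}
Let $P$ be a three-dimensional reflexive polytope, with two sets of decomposition data that share the choices \emph{(A)}. Mark the objects attached to the second set with primes. Then:
\begin{enumerate}
\item[(a)] $b_2(Y) - b_2(Y') = \gamma - \gamma'$;
\item[(b)] $Y_t$ and $Y'_t$ have the same Euler characteristic, and they have the same Betti numbers if and only if $\gamma = \gamma'$;
\item[(c)] if \emph{(H)} holds for both sets of data, then $X$ and $X'$ have the same Betti numbers.
\end{enumerate}
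\end{theorem}

Part (c) is~\cite[Theorem~4(c)]{CCS}. Parts (a) and (b) show that the other two assertions of that theorem hold precisely when $\gamma = \gamma'$. This is the case whenever $M_e = M'_e$ for all $e$, for instance when every edge of $P$ has length one.

\subsection{A single edge}

For an edge $e$ of $P$, let $\Lambda_e$ be the graph with vertex set $S_e$ in which $c$ and $c'$ are adjacent when $n_{c,c'} > 0$.

\begin{lemma} \label{lem:edge}
If $\Lambda_e$ is disconnected, then $M_e = M'_e$.
\end{lemma}

\begin{proof}
The two matrices have the same row sums and column sums, all of them positive.

Suppose that $k_e \geq 2$. Segments in different components of $\Lambda_e$ share both a row and a column. There are at least two components, so all the segments lie in one row and one column. Both matrices are then the $1 \times 1$ matrix $(|S_e|)$.

Suppose that $k_e = 1$. Both matrices have entries $0$ or $1$, so we may name a segment by its position $(i,j)$ in $M_e$. Two segments are non-adjacent exactly when they share a row or a column.

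If some segment $(i,j)$ is isolated, then every segment lies in row $i$ or column $j$. No row or column is empty, so row $i$ and column $j$ of $M_e$ consist entirely of ones. Their sums force the same for $M'_e$. This accounts for all the segments, so the remaining entries of both matrices are zero.

If no segment is isolated, choose two adjacent ones, say $(1,1)$ and $(2,2)$. Only $(1,2)$ and $(2,1)$ can lie outside their component, so both of these occur and they form a second component. Only $(1,1)$ and $(2,2)$ can lie outside that one. Thus $M_e$ is the $2 \times 2$ matrix of ones, and its row sums force the same for $M'_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $\tau$ depends only on (A), parts (a) and (b) follow from Proposition~\ref{prop:betti}, \eqref{eq:all}, and \eqref{eq:gamma}. By \eqref{eq:m}, the number $m$ also depends only on (A), so $\chi(X) = \chi(X')$. For (c) it remains to prove that $\dim W = \dim W'$.

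Let $W_e \subset \RR^{S_e}$ be the space of functions that are constant on each component of $\Lambda_e$. By Proposition~\ref{prop:flows}, $W/\RR$ is the subspace of $\bigoplus_e W_e$ cut out by the equations \eqref{eq:balance}. These equations involve an element of $W_e$ only through its sums over the rows and columns of $S_e$, with coefficients that do not depend on (B). So it suffices to find, for each $e$, an isomorphism $W_e \to W'_e$ that preserves those sums.

If $\Lambda_e$ and $\Lambda'_e$ are both connected, then $W_e$ and $W'_e$ consist of the constant functions. The constant $\lambda$ has sums $\lambda r_i$ and $\lambda s_j$ for both sets of data, so the identity map works. Otherwise $M_e = M'_e$, by Lemma~\ref{lem:edge} applied to whichever graph is disconnected. Some permutation of $S_e$ then takes each row and column for the first data to the corresponding row or column for the second. It takes $\Lambda_e$ to $\Lambda'_e$, and so induces the required isomorphism. \qed

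\subsection{Consequences}

The Minkowski polynomial $f$ determines the choices (A). Indeed, its restriction to a facet is, up to a monomial, a product with one factor for each summand, and in suitable coordinates the factor for an $A_n$-triangle is the irreducible polynomial $(1+x)^{n+1} + y$. Under (H), the Betti numbers of $X$ therefore depend only on $f$.

They can also be computed without finding any subdivision, provided that (A) is known to extend to decomposition data. For each edge $e$, distribute $S_e$ in any way into rows and columns of sizes $r_i$ and $s_j$, with at most one segment in each position if $k_e=1$. The comparison above never used that such a distribution comes from a subdivision. So the solutions of \eqref{eq:balance} in $\bigoplus_e W_e$ form a space of dimension $b_2(X)+2$, and $b_3(X) = 2 + 2b_2(X) - \tau + 2m$.

\begin{thebibliography}{10}

\bibitem{ACGK}
M.~Akhtar, T.~Coates, S.~Galkin, and A.~M. Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), Paper 094.

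\bibitem{CCGK}
T.~Coates, A.~Corti, S.~Galkin, and A.~Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. \textbf{20} (2016), 103--256.

\bibitem{CCS}
T.~Coates, A.~Corti, and G.~da~Silva~Jr, \emph{On the topology of Fano smoothings}, arXiv:1912.04383 (2019). Statements and numbering refer to the arXiv version.

\bibitem{CHP}
A.~Corti, P.~Hacking, and A.~Petracci, \emph{Smoothing Gorenstein toric Fano 3-folds}, arXiv:2412.06500 (2024).

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem{HRS}
B.~Huber, J.~Rambau, and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{Joswig}
M.~Joswig, \emph{The Cayley trick for tropical hypersurfaces with a view toward Ricardian economics}, arXiv:1606.09165 (2016).

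\bibitem{Mikhalkin}
G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{Namikawa}
Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem{Prince}
T.~Prince, \emph{Lagrangian torus fibration models of Fano threefolds}, arXiv:1801.02997 (2018).

\end{thebibliography}

\end{document}
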